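\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{cor}{Corollary}
\newtheorem*{thm*}{Theorem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathfrak{K}}
\newcommand{\FF}{\mathfrak{F}}

\title[Sharp uniform bounds for Weierstrass functions]{Sharp uniform bounds for Weierstrass functions and additive extensions of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a curve of degree $d$ in the universal additive extension of an elliptic curve meets the maximal compact subgroup in at most $(d+1)^2/3$ points. For each $d\ge 6$ we give an example with at least $(d-1)^2/3$ points. This determines the asymptotic form of the uniform bound in a question of Corvaja, Masser and Zannier. We also prove zero estimates for the Weierstrass functions with optimal exponents and with constants independent of the lattice.
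\end{abstract}
\maketitle

\section{Introduction}

The transcendence theory of an elliptic curve $E=\C/\Omega$ involves the Weierstrass functions $\wp,\zeta$ and $\sigma$ of the lattice $\Omega$. The function $\zeta$ satisfies $\zeta(z+\omega)=\zeta(z)+\eta(\omega)$ for $\omega\in\Omega$, and it belongs to the group
\[
G=\C^2/\{(\omega,-\eta(\omega)):\omega\in\Omega\}.
\]
Up to isomorphism, this is the only algebraic group which is a nonsplit extension of $E$ by $\mathbb{G}_a$. We write $(z,t)$ for the coordinates on $\C^2$, put $u=t+\zeta(z)$, and measure degrees in the embedding
\begin{equation}\label{embedding}
\bigl(1:\wp(z):\wp'(z):u:\wp'(z)u+2\wp(z)^2\bigr)
\end{equation}
of $G$ in $\PP^4$. A \emph{curve} in $G$ is a closed algebraic subset of pure dimension one, possibly reducible.

The closure of the torsion subgroup of $G$ is the maximal compact subgroup $\KK$, a real torus of dimension two. Corvaja, Masser and Zannier \cite[Theorem 1]{CMZ} proved that every curve in $G$ has finite intersection with $\KK$, which is stronger than the Manin--Mumford statement for $G$. They raised the question of how the size of the intersection can grow with the degree $d$ of the curve. Jones and Schmidt \cite{JS,JS2} found a bound which does not depend on $E$, by defining $\wp$ and $\zeta$ in terms of pfaffian functions and applying Khovanskii's theorem. The bound stated in \cite{JS} is $1.333\times10^{25}d^{19}$, for $d\ge3$. Our first result is the following.

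\begin{thm}\label{upper}
For every complex elliptic curve $E$, a curve of degree $d$ in $G$ meets $\KK$ in at most $(d+1)^2/3$ points. This remains true if each point is counted once for every branch of the curve through it.
\end{thm}

Neither the exponent nor the leading constant can be lowered.

\begin{thm}\label{lower}
Let $d\ge6$. For a suitable $E$ there is a smooth irreducible curve of degree $d$ in $G$ which meets $\KK$ in at least $(d-1)^2/3$ points. For every $E$ there is a curve of degree at most $d$ in $G$ which contains at least $d^2/12$ torsion points.
\end{thm}

Thus the best bound $c(d)$ valid for all elliptic curves satisfies
\[
\frac{(d-1)^2}3\le c(d)\le\frac{(d+1)^2}3\qquad(d\ge6).
\]
The upper bound passes unchanged to products, with any number of factors.

\begin{cor}
Let $G_1,\dots,G_g$ be the groups attached as above to elliptic curves $E_1,\dots,E_g$. An irreducible curve in $G_1\times\dots\times G_g$ of degree $d$ in the Segre embedding meets the maximal compact subgroup in at most $(d+1)^2/3$ points. In particular it contains at most this many torsion points.
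\end{cor}

The other application in \cite{JS} is a zero estimate. Choose a basis $\omega_1,\omega_2$ of $\Omega$ for which $\tau=\omega_2/\omega_1$ satisfies $\Im\tau>0$, $|\Re\tau|\le\frac12$ and $|\tau|\ge1$. Let
\[
\FF=\{r_1\omega_1+r_2\omega_2:0\le r_1,r_2<1\}\setminus\{0\}.
\]
For a nonzero polynomial $P$ of degree at most $T\ge20$, Jones and Schmidt bound the number of zeros of $P(z,\wp(z))$ in $\FF$ by $7.5373\times10^{14}T^{11}$. They point out that the exponent $2$ is possible with a constant depending on $\Omega$ (see \cite[Exercise 22.21]{Masser}). Armitage \cite{Armitage} has improved the uniform bound for rectangular lattices. For a fixed trajectory of a suitable polynomial vector field, Binyamini and Salant \cite{BS} have sharp estimates in terms of the degree and the height of $P$.

We obtain the optimal exponent for all lattices at once. The result covers the three functions studied in \cite{JS}, the third being
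\[
\varphi(z)=\exp\bigl(-\tfrac12\eta(\omega_1)z^2/\omega_1+\pi iz/\omega_1\bigr)\sigma(z).
\]

\begin{thm}\label{zeros}
There is an absolute constant $c$ with the following properties. Let $P$ be a nonzero complex polynomial of total degree at most $T\ge1$, and count zeros with multiplicity.
\begin{enumerate}
\item If $P$ has two variables, then each of $P(z,\wp(z))$, $P(z,\zeta(z))$ and $P(z,\varphi(z))$ has at most $cT^2$ zeros in $\FF$.
\item If $P$ has three variables, then $P(z,\wp(z),\zeta(z))$ has at most $cT^3$ zeros in $\FF$.
\end{enumerate}
\end{thm}

The proofs make no use of pfaffian functions. In suitable coordinates $(z,w)$ the subgroup $\KK$ is given by $w=\bar z$, and a curve is given by a polynomial $F(z,w)$ in $w$ whose coefficients are entire in $z$. It is natural to replace these coefficients by Taylor polynomials. But the zeros of $F(z,\bar z)$ can be arbitrarily close to degenerate, so the degree needed to preserve them cannot be predicted. We avoid this problem by using the periodicity of the zeros. The Taylor polynomial of degree $n$ is exponentially accurate on a number of period parallelograms which is proportional to $n$. So a bound for polynomials which is linear in $n$ gives, in the limit, a bound on one parallelogram in which the required accuracy plays no part. Such truncations are familiar from the theory of the Fock space.

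B\'ezout's theorem gives only a quadratic bound in $n$. The linear bound that we need is Lemma \ref{polynomial}, and we make no claim of novelty for it. For polynomials of degree one in $w$ it is the theorem of Khavinson and Neumann \cite{KN}. For general polynomials in $z$ and $\bar z$ we understand that a bound of this kind is due to Lundberg, Rosen and Zhang. We have not been able to consult their work, so we include a full proof, based on the theorem of Kronheimer and Mrowka \cite{KM}. That theorem is special to four dimensions, and we obtain nothing for subvarieties of higher dimension.

For Theorem \ref{zeros} the difficulty is that $\FF$ may be arbitrarily long. Jensen's formula, used as in Tijdeman's work on exponential polynomials \cite{Tijdeman}, then costs a fixed amount on each of an unbounded number of discs. We use it only where the dominant term of a Fourier expansion changes, and we use Rouch\'e's theorem elsewhere.

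In section \ref{setup} we introduce coordinates and state two propositions. In section \ref{reduction} we deduce Theorems \ref{upper} and \ref{zeros} from them. Section \ref{nonreal} contains the bound for polynomials, which is used in section \ref{prooftheta} to prove Proposition \ref{theta}. Sections \ref{dominant} and \ref{proofstrip} give the proof of Proposition \ref{strip}. The appendix contains the examples, including those of Theorem \ref{lower}.

\section{Coordinates and periodicity}\label{setup}

Write $\eta(\omega)=\alpha\omega+\beta\bar\omega$ with $\alpha,\beta\in\C$. Legendre's relation shows that $\beta\ne0$. In the coordinates $z$ and $w=-(t+\alpha z)/\beta$ we have
\[
G=\C^2/\{(\omega,\bar\omega):\omega\in\Omega\}.
\]
The function $h=w-\bar z$ is well defined on $G$, and its zero set is $\KK$. On the normalization of an irreducible curve $h$ is harmonic. It is not constant there, since $dw=d\bar z$ would force both forms to vanish.

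Allowing $w=\infty$ gives a projective ruled surface $\overline G$ over $E$. Let $D$ be the section $w=\infty$ and let $\Phi$ be the fibre over the origin. Then $D\cdot\Phi=1$ and $\Phi^2=0$. Also $D^2=0$, because translating $w$ does not change $1/w$ to first order along $D$. We say that a curve $\CC$, with closure $\overline\CC$, has \emph{type} $(a,b)$ if
\[
a=\overline\CC\cdot\Phi,\qquad b=\overline\CC\cdot D.
\]
We always have $b\ge1$, since otherwise $\CC$ would be compact and $h$ would be constant on its components. The five functions in \eqref{embedding} are sections of $\mathcal O(D+3\Phi)$ without common zeros. So the degree of $\CC$ is
\begin{equation}\label{degree}
d=3a+b.
\end{equation}

Let $A$ be the area of a period parallelogram, and put $\kappa=\pi b/A$. By a \emph{theta polynomial of type} $(a,b)$ we mean an entire function $F(z,w)$ which is a polynomial of degree at most $a$ in $w$ and satisfies
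\begin{equation}\label{automorphy}
F(z+\omega,w+\bar\omega)=c_\omega\exp\bigl(\kappa\bar\omega z+\tfrac12\kappa|\omega|^2\bigr)F(z,w)
\end{equation}
for all $\omega\in\Omega$, with constants $c_\omega$ of modulus one.

\begin{lem}\label{equation}
The inverse image in $\C^2$ of a curve of type $(a,b)$ is the divisor of a theta polynomial of type $(a,b)$.
\end{lem}
\begin{proof}
Over a small disc in the $z$-plane, $\overline\CC$ is defined by a polynomial of degree $a$ in $w$ with holomorphic coefficients. This polynomial is unique up to a unit. Its leading coefficient defines the divisor $\Delta$, of degree $b$, which $\overline\CC$ cuts out on $D\cong E$. Dividing by the leading coefficient, we obtain a monic polynomial $F_0(z,w)$ whose coefficients are meromorphic on $\C$. By uniqueness, $F_0(z+\omega,w+\bar\omega)=F_0(z,w)$. The normalized theta function $\theta(z)$ with divisor $\Delta$ has the factor of automorphy in \eqref{automorphy}, and we take $F=\theta F_0$.
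\end{proof}

A zero of $F(z,\bar z)$ is \emph{nondegenerate} if the Jacobian of this map from $\R^2$ to $\R^2$ does not vanish there. Theorem \ref{upper} will come from the following.

\begin{prop}\label{theta}
If $F$ is a theta polynomial of type $(a,b)$, with $b\ge1$, then $F(z,\bar z)$ has at most $(4a+1)b$ nondegenerate zeros modulo $\Omega$.
\end{prop}

For example, the curve $u=0$ has type $(1,1)$, and its points on $\KK$ correspond to the critical points of the Green function of $E$. The bound $5$ in this case is a theorem of Lin and Wang \cite{LW}. Bergweiler and Eremenko \cite{BE} gave another proof.

For the zero estimates we use the following statement. Here and below, $\|p\|$ is the sum of the absolute values of the coefficients of a polynomial $p$.

\begin{prop}\label{strip}
Let $L\ge1$ be an integer and let $K,H\ge L$ be real numbers. Let $F(u,z)$ be an entire function which has period $1$ in $z$ and is a polynomial of degree at most $L$ in $u$. Suppose that
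\begin{enumerate}
\item $\|F(\cdot,z)\|\le e^{KH}$ whenever $|\Im z|\le15H$;
\item $\|F(\cdot,z_0)\|\ge e^{-KH}$ for some $z_0$ with $|\Im z_0|\le H$.
\end{enumerate}
Then $F(z,z)$ has $O(KL)$ zeros, counted with multiplicity, in the rectangle $|\Re z|\le L$, $|\Im z|\le H$. The implied constant is absolute.
\end{prop}

The bound does not involve $H$, and this is the source of the uniformity in Theorem \ref{zeros}.

\section{Reduction to the propositions}\label{reduction}

We first deal with $\KK$.

\begin{proof}[Proof of Theorem \ref{upper}]
Let $\CC$ have type $(a,b)$ and let $X$ be its normalization. By \cite[Theorem 1]{CMZ} the number $N$ of zeros of $h$ on $X$ is finite. We show that $N\le(4a+1)b$.

Let $\Sigma\subseteq\C$ consist of the critical values of $h|_X$ and the values of $h$ at singular points of $\CC$. By Sard's theorem $\Sigma$ has measure zero. So we can choose $\epsilon$ with $|\epsilon|=1$ such that the line $\R\epsilon$ meets $\Sigma$ in a set of length zero. We can also ensure that $\Im(h/\epsilon)$ is not constant on any component of $X$, as this excludes only finitely many $\epsilon$.

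Let $x$ be a zero of $h$ on $X$. The zero set of the harmonic function $\Im(h/\epsilon)$ contains at least two arcs issuing from $x$. If such an arc is short, then $h/\epsilon$ is real on it and vanishes only at $x$. So $h/\epsilon$ takes either all small positive values or all small negative values on the arc. It follows that
\[
\#\{x\in X:h(x)=s\epsilon\}+\#\{x\in X:h(x)=-s\epsilon\}\ge2N
\]
for all small $s>0$. Hence some $v\notin\Sigma$ has at least $N$ preimages in $X$.

These preimages are distinct smooth points of $\CC$ at which $\CC$ is transverse to $\{h=v\}$. If $F$ is given by Lemma \ref{equation}, they yield $N$ nondegenerate zeros of $F(z,\bar z+v)$ which are distinct modulo $\Omega$. But $F(z,w+v)$ is again a theta polynomial of type $(a,b)$. By Proposition \ref{theta} and \eqref{degree},
\[
N\le(4a+1)b\le\tfrac43(3a+1)b\le\tfrac13(3a+1+b)^2=\tfrac13(d+1)^2.\qedhere
\]
\end{proof}

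\begin{proof}[Proof of the Corollary]
Choose a factor $G_i$ to which the curve projects nonconstantly. Let $d'$ be the degree of the closure of the image, and let $e$ be the degree of the induced map of normalizations. Then $ed'\le d$. The projection maps the maximal compact subgroup into that of $G_i$. So by Theorem \ref{upper} the number of points is at most $e(d'+1)^2/3\le(ed'+1)^2/3$.
\end{proof}

We turn to Theorem \ref{zeros}. For the rest of this section all implied constants are absolute. We may assume that $T\ge2$ is an integer. Scaling the lattice multiplies $z,\wp,\zeta$ and $\varphi$ by constants, so we may also assume that $\omega_1=1$ and $\omega_2=\tau$. Put $Y=\Im\tau\ge\sqrt3/2$.

With $q=e^{2\pi iz}$ and $Q=e^{2\pi i\tau}$ we have the classical product
\[
\varphi(z)=\frac{q-1}{2\pi i}\prod_{n\ge1}\frac{(1-Q^nq)(1-Q^n/q)}{(1-Q^n)^2},
\]
and the expansion of $\eta(1)$ in powers of $Q$ shows that $\eta(1)=O(1)$ (see \cite[Chapter 18]{Lang}). Put
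\[
\xi=\varphi'/\varphi=\zeta-\eta(1)z+\pi i,
\]
so that $\wp=-\xi'-\eta(1)$. A linear change of variables in $P$ allows us to replace $\zeta$ by $\xi$ in Theorem \ref{zeros}.

For integers $m,n$ the product gives
\begin{equation}\label{translate}
\begin{aligned}
|\varphi(z+m+n\tau)|&=\exp\bigl(2\pi n\Im z+\pi n(n-1)Y\bigr)|\varphi(z)|,\\
\xi(z+m+n\tau)&=\xi(z)-2\pi in.
\end{aligned}
\end{equation}
It also shows that $\varphi=O(1)$ for $0\le\Im z\le Y$. We have $\varphi\xi=\varphi'$ and $\varphi^2\wp=(\varphi')^2-\varphi\varphi''-\eta(1)\varphi^2$. So \eqref{translate} and Cauchy's inequalities give
\begin{equation}\label{growth}
\max\{|\varphi|,|\varphi\xi|,|\varphi^2\wp|\}\le\exp O\bigl(Y+(\Im z)^2/Y\bigr)
\end{equation}
on $\C$. Finally, for $|s|\le\frac14$ the product and \eqref{translate} give
\begin{equation}\label{local}
\begin{gathered}
|\varphi(s+m+n\tau)|\gg|\varphi(s)|\asymp|s|,\\
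\xi(s)=s^{-1}+O(1),\qquad\wp(s)=s^{-2}+O(1).
\end{gathered}
\end{equation}

\begin{lem}\label{nodes}
Let $g$ be one of $\wp,\xi,\varphi$. There is a number $r\gg1$ with the following property. If $|v|=r$ and $\lambda=m+n\tau\in\Omega$ with $|n|\le T$, then there is a point $z$ such that
\[
|z-\lambda|<\tfrac14,\qquad g(z)=v,\qquad|\varphi(z)|\gg1/T.
\]
\end{lem}
\begin{proof}
Suppose that $g$ is $\wp$ or $\xi$, and let $e$ be the order of its poles. For $|s|\le\frac14$ we have
\[
s^e(g(\lambda+s)-v)=1+O(T|s|^e)-vs^e.
\]
Take $r$ to be a large absolute constant times $T$. Then the last term dominates on $|s|=\frac14$, and Rouch\'e's theorem gives a zero with $|s|<\frac14$. This zero satisfies $T|s|^e\gg1$, so $|\varphi(\lambda+s)|\gg1/T$ by \eqref{local}.

If $g=\varphi$, then $g(\lambda)=0$ and $|g(\lambda+s)|\gg1$ on $|s|=\frac14$. So Rouch\'e's theorem applies with $r$ a small absolute constant.
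\end{proof}

We will also use a simple consequence of Lagrange's formula. If $p$ has degree at most $T$, and $x_0,\dots,x_T$ are points of modulus $O(T)$ with mutual distances at least $\frac12$, then
\begin{equation}\label{lagrange}
\|p\|\le e^{O(T\log T)}\max_j|p(x_j)|.
\end{equation}

\begin{proof}[Proof of Theorem \ref{zeros}]
We normalize $P$ so that $\|P\|=1$. For the first part let $g$ be one of $\wp,\xi,\varphi$ and put
\[
F(u,z)=\varphi(z)^{2T}P(u,g(z)).
\]
This function is entire and has period $1$ in $z$. It is enough to count the zeros of $f(z)=F(z,z)$. By \eqref{growth},
\begin{equation}\label{Fgrowth}
\|F(\cdot,z)\|\le\exp O\bigl(TY+T(\Im z)^2/Y\bigr).
\end{equation}
Let $r$ be as in Lemma \ref{nodes}. By Cauchy's inequalities there is a $v$ with $|v|=r$ and $\|P(\cdot,v)\|\ge e^{-O(T)}$.

Suppose first that $Y\ge T$. Lemma \ref{nodes} with $\lambda=0$ gives a point $z_0$ with $|z_0|<\frac14$ and $\|F(\cdot,z_0)\|\ge e^{-O(T\log T)}$. So Proposition \ref{strip} applies with $L=T$, $H=Y$ and $K$ a large constant times $T$. Its rectangle contains $\FF$, and we get $O(T^2)$ zeros.

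Now suppose that $Y<T$. Put $R=\sqrt{TY}$, so that $\max\{1,Y\}\le R\le T$. There are more than $T$ lattice points $m+n\tau$ with $0\le m\le R$ and $0\le n\le R/Y$. As $|\tau|\le2Y/\sqrt3$, Lemma \ref{nodes} gives $T+1$ points of modulus at most $3R$ at which $g=v$ and $|\varphi|\gg1/T$. Their mutual distances are at least $\frac12$. By \eqref{lagrange}, one of them, say $z_0$, satisfies $|f(z_0)|\ge e^{-O(T\log T)}$. By \eqref{Fgrowth} we have $|f|\le e^{O(T^2)}$ on the disc of radius $12R$ about $z_0$. Jensen's formula now shows that $f$ has $O(T^2)$ zeros in the disc of radius $6R$ about $z_0$, and this disc contains $\FF$.

For the second part put
\[
F(u,z)=\varphi(z)^{2T}P(u,\wp(z),\xi(z)).
\]
Again $F$ is entire, has period $1$ in $z$ and satisfies \eqref{Fgrowth}. As above, Lemma \ref{nodes} gives a point $z_1$ with $|z_1|<\frac14$, with $|\varphi(z_1)|\gg1/T$ and with $\|P(\cdot,\wp(z_1),\cdot)\|\ge e^{-O(T)}$. By \eqref{local} we have $\xi(z_1)=O(T)$.

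At the points $z_1+n\tau$, for $0\le n\le T$, the function $\wp$ is constant and $\xi$ takes the values $\xi(z_1)-2\pi in$. We apply \eqref{lagrange} in the third variable of $P$ and use \eqref{local}. This shows that $\|F(\cdot,z_0)\|\ge e^{-O(T\log T)}$ at one of these points $z_0$. So Proposition \ref{strip} applies with $L=T$, $H=2TY$ and $K$ a large constant times $T^2$. It gives $O(T^3)$ zeros in $\FF$.
\end{proof}

\section{Bounding the non-real points from below}\label{nonreal}

The zeros of a polynomial $P(z,\bar z)$ are the real solutions of a pair of equations whose complex solutions are counted by B\'ezout's theorem. We show that most of the complex solutions are not real. The tool is the following result, formerly the Thom conjecture.

\begin{thm*}[Kronheimer and Mrowka \cite{KM}]
A closed connected oriented surface which is smoothly embedded in $\PP^2(\C)$ and represents $e\ge1$ times the class of a line has genus at least $(e-1)(e-2)/2$.
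\end{thm*}

We call a closed disc \emph{essential} for a continuous function $f:\C\to\C$ if $f$ has no zero on its boundary and has nonzero winding number there. Such a disc contains a zero of $f$.

\begin{lem}\label{polynomial}
Let $n>m\ge0$, and let $P\in\C[z,w]$ have degree at most $n$ in $z$ and at most $m$ in $w$. If there are $N$ disjoint essential discs for $P(z,\bar z)$, then
\[
N\le(4m+1)n-5m.
\]
\end{lem}
\begin{proof}
The case $m=0$ is clear, so let $m\ge1$. Let $\iota$ be the involution $(z,w)\mapsto(\bar w,\bar z)$ of $\PP^1\times\PP^1$. Its fixed set is the sphere $S=\{w=\bar z\}$. Let $Z$ be the divisor of bidegree $(n,m)$ defined by $P$. Then $\iota Z$ is defined by $\overline P(w,z)$, where $\overline P$ is obtained by conjugating the coefficients.

By Bertini's theorem there is a nonempty Zariski open set of pairs $(P_1,P_2)$ of polynomials of bidegree $(n,m)$ for which $P_1(z,w)$ and $P_2(w,z)$ define smooth connected curves that meet transversally. The pairs $(P_1,\overline{P_1})$ with $P_1$ close to $P$ are Zariski dense among all pairs. Moreover, small changes of $P$ preserve the hypothesis. So we may assume that $Z$ is smooth and connected, and is transverse to $\iota Z$.

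Then $Z$ has genus $(n-1)(m-1)$, and $Z\cap\iota Z$ consists of $n^2+m^2$ points. Among these are the points of $Z\cap S$, whose number $N'$ is at least $N$. The others form
\[
\delta=\tfrac12(n^2+m^2-N')
\]
pairs $\{x,\iota x\}$.

Identify $\PP^2$ with the space of unordered pairs of points of $\PP^1$, and consider the smooth map
\[
\psi:\PP^1\times\PP^1\longrightarrow\PP^2,\qquad\psi(z,w)=\{z,\bar w\}.
\]
Its fibres are the orbits of $\iota$, and it is a local diffeomorphism away from $S$. Near a point $x$ of $S$ it has the form $(z+\bar w,z\bar w)$ in suitable charts. So the kernel of $d\psi_x$ is the $(-1)$-eigenspace of $d\iota_x$. A vector in this kernel which is tangent to $Z$ is also tangent to $\iota Z$, and hence is zero. Therefore $\psi|_Z$ is an immersion. Its only multiple points are $\delta$ double points, and these are transverse because $Z$ is transverse to $\iota Z$.

Next we find the class of this immersion. The pairs containing a general point $p\in\PP^1$ form a line in $\PP^2$, whose inverse image is $\{z=p\}\cup\{\bar w=p\}$. The maps $z$ and $\bar w$ from $Z$ to $\PP^1$ have degrees $m$ and $-n$. So after reversing its orientation, $\psi(Z)$ represents $n-m$ times the class of a line.

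At each double point we replace the two crossing discs by an annulus with the same oriented boundary. This gives a connected embedded surface in the same class, of genus $(n-1)(m-1)+\delta$. By the theorem above,
\[
2(n-1)(m-1)+n^2+m^2-N'\ge(n-m-1)(n-m-2).
\]
This simplifies to $N'\le4nm+n-5m$.
\end{proof}

\section{Proof of Proposition \ref{theta}}\label{prooftheta}

Fix a real number $s$ with $0<s<1$. In this section implied constants may depend on $F$, $\Omega$ and $s$, but not on the integer $n$ below.

By \eqref{automorphy} the function $|F(z,w)|e^{-\kappa|z|^2/2}$ is invariant under the translations by $(\omega,\bar\omega)$. Moving $z$ into a fixed period parallelogram, we find that
\begin{equation}\label{gauss}
|F(z,w)|\ll(1+|z|+|w|)^ae^{\kappa|z|^2/2}
\end{equation}
on $\C^2$.

Let $n>a$ be large and put $R=\sqrt{n/\kappa}$. Let $P_n(z,w)$ be the Taylor polynomial of $F$ of degree $n$ in the variable $z$. It has degree at most $a$ in $w$. We estimate the Taylor coefficients by Cauchy's inequalities on the circle $|z|=R$, using \eqref{gauss}. For $|z|\le sR$ and $|w|\le R$ this gives
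\[
|F(z,w)-P_n(z,w)|\ll R^ae^{n/2}\sum_{k>n}(|z|/R)^k\ll R^ae^{n/2}(|z|/R)^n.
\]
If $|z|=xR$ then $\kappa|z|^2=nx^2$. The function $xe^{(1-x^2)/2}$ is strictly increasing on $[0,1]$ and equals $1$ at $x=1$. So with $\gamma=se^{(1-s^2)/2}<1$ we have
\begin{equation}\label{approx}
|F(z,\bar z)-P_n(z,\bar z)|\,e^{-\kappa|z|^2/2}\ll n^{a/2}\gamma^n\qquad\text{for }|z|\le sR.
\end{equation}

Suppose that $F(z,\bar z)$ has $N$ nondegenerate zeros which are distinct modulo $\Omega$. Surround them by small essential discs $B_1,\dots,B_N$, chosen so that all the translates $B_j+\omega$ are disjoint. By \eqref{automorphy} these translates are essential too, and there is an $\varepsilon>0$ such that
\[
|F(z,\bar z)|\,e^{-\kappa|z|^2/2}\ge\varepsilon
\]
on the boundaries of all of them.

For large $n$ the left side of \eqref{approx} is less than $\varepsilon$. Then every translate $B_j+\omega$ contained in $|z|\le sR$ is essential for $P_n(z,\bar z)$. As $n\to\infty$, the number of these translates is
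\[
(1+o(1))\,N\,\frac{\pi s^2R^2}{A}=(1+o(1))\,\frac{Ns^2n}{b}.
\]
By Lemma \ref{polynomial} it is at most $(4a+1)n$. Letting $n\to\infty$ gives $Ns^2\le(4a+1)b$, and letting $s\to1$ completes the proof.\qed

\section{Bounding the dominant term}\label{dominant}

In this section and the next, $F,L,K$ and $H$ are as in Proposition \ref{strip}, and implied constants are absolute. Write
\[
F(u,z)=\sum_{k\in\Z}p_k(u)e^{2\pi ikz},
\]
where the $p_k$ are polynomials of degree at most $L$. If $p_k=c_k\prod_\rho(u-\rho)$ is not zero, we define
\[
m_k(t)=\log|c_k|+\sum_\rho\log\bigl(L+|it-\rho|\bigr)-2\pi kt\qquad(t\in\R).
\]
If $p_k=0$ we put $m_k=-\infty$. This is a smoothed measure of the size of the $k$th term at height $t$. Clearly
\begin{equation}\label{termupper}
|p_k(z)e^{2\pi ikz}|\le10^Le^{m_k(\Im z)}\qquad\text{for }|\Re z|\le10L.
\end{equation}
There is a matching lower bound on suitable circles.

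\begin{lem}\label{circle}
Suppose that $p_k\ne0$ and let $t_0\in\R$. There is an $r\in[2L,3L]$ such that
\[
|p_k(z)e^{2\pi ikz}|\ge32^{-L}e^{m_k(\Im z)}\qquad\text{for }|z-it_0|=r.
\]
\end{lem}
\begin{proof}
Call a root $\rho$ \emph{near} if $|\rho-it_0|\le4L$, and let $\ell$ be the number of near roots, with multiplicity. By Chebyshev's bound for monic polynomials there is an $r\in[2L,3L]$ with
\[
\prod_{\rho\text{ near}}\bigl|r-|\rho-it_0|\bigr|\ge(L/4)^\ell.
\]
Let $|z-it_0|=r$ and $t=\Im z$. For a near root we have $L+|it-\rho|\le8L$. For any other root we have $|z-\rho|\ge L$, and so $L+|it-\rho|\le4L+|z-\rho|\le5|z-\rho|$. Multiplying over all the roots gives the result.
\end{proof}

If $p_k\ne0$, then $m_k(t)+2\pi kt$ has Lipschitz constant at most $1$, as each root contributes at most $1/L$. Since $2\pi-2>4$, it follows that
\begin{equation}\label{slopes}
(m_l-m_k)(t')\le(m_l-m_k)(t)-4(l-k)(t'-t)
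\end{equation}
whenever $l>k$, $t'>t$ and $p_kp_l\ne0$.

\begin{lem}\label{index}
For $|t|\le14H$ the maximum of $m_k(t)$ over $k$ is attained, say at $k=k(t)$. The function $k(t)$ is nonincreasing, and $k(t)=O(K)$.
\end{lem}
\begin{proof}
Computing Fourier coefficients on the lines $\Im z=\pm15H$ gives
\[
\|p_k\|\le\exp(KH-30\pi|k|H).
\]
The second hypothesis of Proposition \ref{strip} gives $\sum_k\|p_k\|e^{2\pi|k|H}\ge e^{-KH}$. The terms with $|k|>K$ contribute less than $\frac12e^{-KH}$ to this sum. So there is a $k_0$ with $|k_0|\le K$ and $\|p_{k_0}\|\ge e^{-O(KH)}$.

Now let $|t|\le14H$ and $p_k\ne0$. Comparison with the Mahler measure gives
\[
\|p_k\|\le|c_k|\prod_\rho(1+|\rho|)\le2^L\|p_k\|.
\]
Each ratio $(L+|it-\rho|)/(1+|\rho|)$ lies between $1/(15H)$ and $15H$. As $L\le K$, we obtain
\[
m_k(t)=\log\|p_k\|-2\pi kt+O(KH).
\]
Thus $m_k(t)\le O(KH)-2\pi|k|H$ for every $k$, while $m_{k_0}(t)\ge-O(KH)$. So the maximum is attained, and only at indices of size $O(K)$. Monotonicity follows from \eqref{slopes}.
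\end{proof}

\section{Proof of Proposition \ref{strip}}\label{proofstrip}

Put $f(z)=F(z,z)$. For integers $j$ with $|j|L\le H$ let $t_j=jL$, and let $N_j$ be the number of zeros of $f$ in the disc $|z-it_j|<2L$. These discs cover the rectangle in the proposition, so it suffices to bound $\sum_jN_j$.

For a given $j$ put
\[
k_+=k(t_j-13L),\qquad k=k(t_j),\qquad k_-=k(t_j+13L),
\]
and let $\Delta_j=k_+-k_-$. Then $k_-\le k\le k_+$. The sum of the $\Delta_j$ telescopes along each residue class modulo $26$, so Lemma \ref{index} gives
\begin{equation}\label{total}
\sum_j\Delta_j=O(K).
\end{equation}
For $|t-t_j|\le10L$ and $l\ge1$, inequality \eqref{slopes} gives
\begin{equation}\label{tails}
m_{k_++l}(t)\le m_{k_+}(t)-12lL,\qquad m_{k_--l}(t)\le m_{k_-}(t)-12lL.
\end{equation}
Let $r$ be the radius given by Lemma \ref{circle} for $p_k$ and $t_j$. There are two cases.

Suppose first that $\Delta_j=0$. On the circle $|z-it_j|=r$, the inequalities \eqref{termupper} and \eqref{tails} give
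\[
|f(z)-p_k(z)e^{2\pi ikz}|\le3\cdot10^Le^{-12L}e^{m_k(\Im z)}<32^{-L}e^{m_k(\Im z)}.
\]
By Rouch\'e's theorem, $N_j$ is at most the number of roots of $p_k$ within $3L$ of $it_j$. Only $O(K)$ indices $k$ occur as $j$ varies. Each of the corresponding polynomials has at most $L$ roots, and each root is counted for at most seven values of $j$. So the $j$ with $\Delta_j=0$ contribute $O(KL)$ in total.

Now suppose that $\Delta_j\ge1$. Put
\[
f_1(z)=f(z)e^{-2\pi ikz},\qquad\mu=m_k(t_j)+2\pi kt_j.
\]
If $k_-\le l\le k_+$ and $p_l\neq0$, then the function $m_l(t)+2\pi kt$ is at most $\mu$ at $t_j$, and it has Lipschitz constant at most $1+2\pi\Delta_j$. The other indices are controlled by \eqref{tails}. So \eqref{termupper} gives
\begin{equation}\label{jensenupper}
\log|f_1(z)|\le\mu+O(L\Delta_j)\qquad\text{for }|z-it_j|\le10L.
\end{equation}

For a lower bound, let $M$ be the maximum of $|f_1(x+it_j)|$ for $0\le x\le L+1$. Let $z=x+it_j$ with $0\le x\le1$. By periodicity, the polynomial $u\mapsto F(u,z)e^{-2\pi ikz}$ takes the value $f_1(z+l)$ at $u=z+l$, for $l=0,\dots,L$. The point $u_0=r+it_j$ lies within $5L$ of each of these $L+1$ points. So Lagrange's formula gives
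\[
|F(u_0,z)e^{-2\pi ikz}|\le M\sum_{l=0}^L\frac{(5L)^L}{l!\,(L-l)!}\le(10e)^LM.
\]
Integrating over $0\le x\le1$ gives $|p_k(u_0)|\le(10e)^LM$. On the other hand, $|p_k(u_0)|\ge32^{-L}e^\mu$ by the choice of $r$. Hence there is a point $z_1$ with $|z_1-it_j|\le2L$ and
\[
\log|f_1(z_1)|\ge\mu-O(L).
\]

We apply Jensen's formula to the discs of radii $4L$ and $8L$ about $z_1$. The smaller contains the disc defining $N_j$, and \eqref{jensenupper} holds on the larger. We get $N_j=O(L\Delta_j)$. By \eqref{total} the $j$ with $\Delta_j\ge1$ also contribute $O(KL)$.\qed

\section{Appendix}

This appendix shows that the bounds above have the right size. For Theorem \ref{zeros} it is enough to count coefficients. A nonzero polynomial of degree at most $T$ in $\nu$ variables can be made to vanish at any $\binom{T+\nu}{\nu}-1$ points. So the exponents $2$ and $3$ cannot be lowered for any lattice.

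For Theorem \ref{lower} we start with a statement in one real variable, which comes from the Pad\'e approximants to the exponential function.

\begin{lem}\label{pade}
For each integer $a\ge1$ there are complex polynomials $U,V$ of degree $a$, without real roots, such that $|U(s)|^2e^s-|V(s)|^2$ has at least $4a+1$ simple real zeros.
\end{lem}
\begin{proof}
Put $k=2a$ and
\[
R(s)=\int_0^\infty x^k(x-s)^ke^{-x}\,dx,\qquad S(s)=\int_0^\infty x^k(x+s)^ke^{-x}\,dx.
\]
These polynomials have degree $k$. They are positive on $\R$, since $k$ is even. A change of variable gives
\[
R(s)e^s-S(s)=\int_{-s}^0x^k(x+s)^ke^{-x}\,dx=cs^{2k+1}+O(s^{2k+2})
\]
with $c>0$.

The functions $R_1e^s-S_1$, with $R_1,S_1$ real polynomials of degree at most $k$, are the real solutions of a linear differential equation of order $2k+2$ with constant coefficients. So their Taylor polynomials of degree $2k+1$ can be prescribed freely. Let $R_\varepsilon e^s-S_\varepsilon$ be the solution with Taylor polynomial $c\prod_{j=1}^{2k+1}(s-j\varepsilon)$. After substituting $s=\varepsilon x$ and dividing by $\varepsilon^{2k+1}$, it tends to $c\prod_j(x-j)$ locally uniformly on $\C$ as $\varepsilon\to0$. So for small $\varepsilon>0$ it has at least $2k+1$ simple real zeros.

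Also $R_\varepsilon\to R$ and $S_\varepsilon\to S$. So for small $\varepsilon$ these polynomials are positive on $\R$ and have degree $k$. We can therefore write them as $|U|^2$ and $|V|^2$.
\end{proof}

\begin{prop}\label{example}
Let $a\ge1$ and $b\ge2$, and let $\Omega=\Z+iY\Z$. If $Y$ is large enough, then there is a smooth irreducible curve of type $(a,b)$ in $G$ which meets $\KK$ in at least $(4a+1)(b-1)$ points.
\end{prop}
\begin{proof}
We use the coordinates $z$ and $y=(z-w)/(2i)$. Then $\KK$ is given by $y=\Im z$, and the periods are generated by $(1,0)$ and $(iY,Y)$.

Given polynomials $p_0,\dots,p_{b-1}$ of degree at most $a$, define $p_k$ for all $k\in\Z$ by
\[
p_{k+b}(y)=e^{-\pi(2k+1)Y}p_k(y+Y),
\]
and put
\[
F(z,y)=\sum_{k\in\Z}p_k(y)e^{2\pi ikz}.
\]
For $0\le k<b$ and $j\in\Z$ the recursion gives
\begin{equation}\label{decay}
|p_{k+jb}(y)|\le e^{-\pi j^2Y}|p_k(y+jY)|.
\end{equation}
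So $F$ is entire. It has period $1$ in $z$, and
\[
F(z+iY,y+Y)=e^{\pi Y-2\pi ibz}F(z,y).
\]
These functions therefore form a linear system on $\overline G$.

Fix $j\le a$ and let $p_0,\dots,p_{b-1}$ range over the polynomials of degree at most $j$. Then the coefficient of $y^j$ in $F$ ranges over all sections of a line bundle of degree $b$ on $E$. As $b\ge2$, these sections have no common zero. It follows that the system restricts on each fibre to the space of all polynomials of degree at most $a$. So it has no base points. Its members are numerically equivalent to $aD+b\Phi$, which has self-intersection $2ab>0$. By Bertini's theorem a general member is a smooth irreducible curve of type $(a,b)$.

Nondegenerate zeros persist under small perturbations. So it is enough to find one $F$ for which $F(z,\Im z)$ has $(4a+1)(b-1)$ nondegenerate zeros modulo $\Omega$. Put $m=b-1$ and let $U,V$ be as in Lemma \ref{pade}. Take
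\[
p_0(y)=U(4\pi my),\qquad p_m(y)=-V(4\pi my),
\]
and $p_k=0$ for $0<k<m$. By \eqref{decay}, as $Y\to\infty$ the function $F$ tends locally uniformly on $\C^2$ to
\[
U(4\pi my)-V(4\pi my)e^{2\pi imz}.
\]

Put $z=x+iy$ with $x,y$ real, and $s=4\pi my$. The limit vanishes when
\[
\frac{V(s)}{U(s)}\,e^{-s/2}\,e^{2\pi imx}=1.
\]
The modulus of the left side depends only on $y$. By Lemma \ref{pade} it takes the value $1$, with nonzero derivative, for at least $4a+1$ values of $y$. For each of these there are $m$ solutions $x$ modulo $1$, and the argument of the left side has derivative $2\pi m$ with respect to $x$. So the limit has $(4a+1)m$ nondegenerate zeros modulo $\Z$. For large $Y$ they give nondegenerate zeros of $F(z,\Im z)$ which are distinct modulo $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Write $d=6a+r$ with $0\le r\le5$, and put $b=d-3a$. Then $a\ge1$ and $b\ge3$. By \eqref{degree} the curve in Proposition \ref{example} has degree $d$, and
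\[
(4a+1)(b-1)-\frac{(d-1)^2}3=\frac{3d-2r^2+7r-8}{6}\ge0.
\]
This proves the first assertion.

For the second, let $E$ be arbitrary. The restriction of $\mathcal O(jD+b\Phi)$ to $D$ has degree $b>0$ for every $j$. So induction on $j\ge0$ shows that this line bundle has vanishing $H^1$, and that its space of sections has dimension $(j+1)b$. Hence some divisor in $|aD+b\Phi|$ passes through any $(a+1)b-1$ prescribed torsion points of $G$. Its support meets $G$ in a curve of degree at most $d$, and
\[
(a+1)b-1=\frac{d^2+6d+6r-r^2}{12}-1\ge\frac{d^2}{12}.\qedhere
\]
\end{proof}

\end{document}
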